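\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title{An elementary proof of the full Halin grid theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos and Hamann proved that a connected, locally finite,
quasi-transitive graph contains a subdivision of the hexagonal lattice unless
it is quasi-isometric to a tree. We give a short proof that builds the lattice
directly from Halin's half-grid, using Menger's theorem. It needs no structure
theorem for excluded minors, no accessibility and no tree-decompositions.
\end{abstract}

\section{Introduction}

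We write $\HH$ for the hexagonal lattice. By Halin's grid theorem~\cite{Halin},
a thick end forces a subdivision of one half of~$\HH$, called the
\emph{half-grid}. In general it does not force all of~$\HH$, but Georgakopoulos
and Hamann~\cite{GH} showed that it does in the presence of enough symmetry. The
purpose of this note is to give an elementary proof of their theorem. As is
implicit in~\cite{GH}, the host graph is connected throughout.

\begin{theorem}[\cite{GH}]\label{main intro}
If a locally finite, quasi-transitive graph $G$ is not quasi-isometric to a
tree, then some subgraph of $G$ is a subdivision of~$\HH$.
\end{theorem}

The proof in~\cite{GH} reduces to planar graphs by the structure theorem of
Esperet, Giocanti and Legrand-Duchesne~\cite{EGL}. It then reduces to one-ended
planar graphs by Dunwoody's accessibility theorem~\cite{Dunwoody} and canonical
tree-decompositions~\cite{CHM}. The remaining case is settled with Kr\"on's
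bound on face lengths~\cite{Kroen} and the diverging rays of~\cite{GP}.
Albrechtsen and Hamann~\cite{AH} later found full grids with stronger metric
properties, under the extra assumption that cycles of bounded length generate
the cycle space.

We use none of these results. As in~\cite{GH}, a theorem of Kr\"on and M\"oller
turns the hypothesis into the existence of a thick end. Beyond that, we only
quote Halin's theorem and textbook facts.

\medskip
The idea is to surround a growing family of disjoint rays by one cycle after
another. Take a grid as provided by Halin's theorem. If $G$ has paths that jump
over arbitrarily long stretches of this grid, far from its boundary, then such
a path closes the next cycle. If not, then thick annuli of the grid separate
their inside from their outside in~$G$. An automorphism now moves everything
built so far into the middle of such an annulus, and Menger's theorem leads our
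rays out to the next cycle.

\medskip
Several ingredients have earlier sources. The rays and cycles that we construct
form an $\infty$-bundle in the sense of Heuer~\cite{Heuer}, and
Lemma~\ref{web} is a special case of his characterisation of the graphs with a
full grid minor. Lemma~\ref{bonds} is due to Thomassen and Woess~\cite{TW}. We
include the short proofs of both. Lemma~\ref{return} is a weak substitute for
the quasi-transitivity of the parts of a canonical tree-decomposition
\cite{EGL,TW}. Distinguishing grids with and without long jumps is familiar
from the flat wall theorem~\cite{RS}; see also Thomassen's work on clique minors
in vertex-transitive graphs~\cite{Thomassen}. Using automorphisms to get away
from the boundary of a nearly planar graph has a counterpart in MacManus's
argument for escaping a vortex~\cite{MacManus}.

\section{Preliminaries}

\subsection{Graphs}

Our terminology follows~\cite{Diestel}, and $0\in\N$. We write $B(v,r)$ for the
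ball of radius $r$ around a vertex~$v$. A graph is \emph{quasi-transitive} if
its automorphism group has only finitely many vertex orbits.

Two rays belong to the same \emph{end} if, whenever finitely many vertices are
deleted, they have tails in the same component. The end \emph{lives in} that
component. A finite set of vertices or edges \emph{separates} two ends if they
live in different components after its deletion. An end with infinitely many
disjoint rays is \emph{thick}. Quasi-isometries enter only through the
following result.

\begin{theorem}[{Kr\"on and M\"oller \cite[Theorem 5.5]{KM}}]\label{KM}
A connected, locally finite, quasi-transitive graph with no thick end is
quasi-isometric to a tree.
\end{theorem}

If $V(G)$ is partitioned into two non-empty connected sets, then the edges
between them form a \emph{bond}, and the two sets are its \emph{sides}. In a
connected graph, every minimal set of edges separating two given ends is a bond.

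\begin{lemma}[{Thomassen and Woess \cite[Section 4]{TW}}]\label{bonds}
Let $G$ be connected, locally finite and quasi-transitive, and let $k\in\N$.
There is $D\in\N$ such that any two vertices incident with a common bond of
size at most $k$ have distance at most~$D$.
\end{lemma}

\begin{proof}
As $G$ has finitely many orbits of edges, it suffices to show that an edge $e$
of any connected graph $G$ lies in only finitely many bonds of size at
most~$k$. We use induction on~$k$, the case $k=0$ being trivial. If $e$ is a
bridge, then $\{e\}$ is the only such bond. Otherwise fix a cycle through~$e$.
Every bond $F\ni e$ contains a second edge $f$ of this cycle, and
$F\setminus\{e\}$ is a smaller bond of $G-e$ containing~$f$. By induction, each
of the finitely many choices of $f$ leaves finitely many choices of~$F$.
\end{proof}

\subsection{Grids}

A \emph{model} of a graph $X$ in $G$ consists of disjoint non-empty connected
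\emph{branch sets} $V_x\subseteq V(G)$, one for each $x\in V(X)$, such that
$V_x$ is adjacent to $V_y$ whenever $xy\in E(X)$. If there is one, then $X$ is
a \emph{minor} of~$G$. If $X$ is locally finite, the branch sets can be shrunk
to finite ones. If $X$ is cubic, as $\HH$ is, the model contains a subdivision
of~$X$.

We regard $\N^2$ as a square grid, with \emph{columns} $\{x\}\times\N$ and
\emph{rows} $\N\times\{y\}$. The \emph{depth} of a point is the smaller of its
coordinates, and $\|\cdot\|$ is the maximum norm. All intervals are intervals
of integers.

\begin{theorem}[Halin \cite{Halin}; see also \cite{Diestel}]\label{Halin}
Every graph with a thick end has the grid $\N^2$ as a minor.
\end{theorem}

We shall twice need to shift paths sideways.

\begin{lemma}\label{shift}
Let $a_1<\dots<a_k<b_1<\dots<b_k$ and $t>s+k$. The grid $[a_1,b_k]\times[s,t]$
contains disjoint paths from $(a_i,s)$ to $(b_i,t)$, for $i=1,\dots,k$, that
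meet rows $s$ and $t$ only in their endvertices.
\end{lemma}

\begin{proof}
Let the $i$th path go up to row $s+k+1-i$, right to column~$b_i$, and up again.
\end{proof}

\section{Proof of the main result}

The proof has three steps. We first define a class of graphs, called webs, each
of which contains a subdivision of~$\HH$ (Lemma~\ref{web}). We then grow a
model of a web in~$G$, one cycle at a time. This is done in one way if Halin's
grid has long jumps (Lemma~\ref{wild}), and in another if it does not
(Lemma~\ref{tame}).

\subsection{Webs}

A \emph{web} is a graph on $\{(i,j): 1\le i\le j\}$ that consists of the rays
$(i,i)(i,i+1)\dots$ for $i\ge1$ and, for each $j\ge3$, a cycle $C_j$ with
vertex set $\{(1,j),\dots,(j,j)\}$. Each cycle may visit its vertices in any
order. In the \emph{standard web}, they all use the natural order.

\begin{lemma}[cf.\ {\cite[Theorem 1.4]{Heuer}}]\label{web}
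Every web contains a subdivision of~$\HH$.
\end{lemma}

\begin{proof}
Walking around $C_j$ from $(1,j)$ defines a linear order on $\{1,\dots,j\}$. By
K\"onig's lemma, there is a linear order of the positive integers that agrees
on each finite set with infinitely many of these orders. Choose a sequence
$i_1<i_2<\cdots$ that is monotone in it. We can then choose $j_1<j_2<\cdots$,
with $j_y\ge i_y$, such that for $y\ge3$ the cycle $C_{j_y}$ meets the rays
numbered $i_1,\dots,i_y$ in this cyclic order. These cycles and the tails
$\{i_x\}\times[j_x,\infty)$ form a subdivision of the standard web. So we may
assume that our web is standard.

Fix a hexagon $F$ of~$\HH$. For $n\ge1$, let $D_n$ be the cycle bounding the
union of the hexagons that are fewer than $n$ steps away from~$F$. These cycles
partition $V(\HH)$, and every edge not on one of them joins some $D_n$
to~$D_{n+1}$. The half-line from the centre of $F$ through the midpoint of one
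of its sides crosses each $D_n$ once, and crosses no other edges. Order each
$V(D_n)$ clockwise, starting from this half-line. The edges between $D_n$ and
$D_{n+1}$ then form an order-preserving matching.

Choose intervals $I_1,I_2,\dots$ of positive integers, each to the left of the
next, with $|I_n|=|D_n|$. Choose integers $y_n\ge\max I_{n+1}$ with
$y_{n+1}>y_n+|I_n|$. Place the vertices of~$D_n$, in order, on
$I_n\times\{y_n\}$, so that $C_{y_n}$ becomes a subdivision of~$D_n$. The
standard web contains the grid $[1,\max I_{n+1}]\times[y_n,y_{n+1}]$, in which
Lemma~\ref{shift} provides paths for the edges between $D_n$ and~$D_{n+1}$.
\end{proof}

\subsection{Growing a web}\label{setup}

From now on, $G$ is a connected, locally finite, quasi-transitive graph with a
thick end. By Theorem~\ref{Halin}, we can fix a model $(V_p)_{p\in\N^2}$ of the
grid $\N^2$ in $G$ with finite branch sets. For $P\subseteq\N^2$ write
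$V[P]:=\bigcup_{p\in P}V_p$, and put $U:=V[\N^2]$. All rays in $G[U]$ belong to
the same thick end $\omega$ of~$G$. We call $V[\{x\}\times[y,\infty)]$ the
\emph{pillar} with \emph{foot} $V_{(x,y)}$.

An \emph{$n$-web} is a model in~$G$, with finite branch sets $B_{i,j}$, of the
part of some web induced by the vertices $(i,j)$ with $j\le n$. It is
\emph{open} if there are $n$ disjoint pillars, its \emph{exits}, that avoid all
the $B_{i,j}$, and such that the foot of the $i$th exit is adjacent
to~$B_{i,n}$. Our aim is to extend every open $n$-web to an open $(n+1)$-web,
possibly after moving it by an automorphism.

A \emph{jump} from $p$ to $q\ne p$ is a path in $G$ from $V_p$ to $V_q$ with no
inner vertex in~$U$. The model $(V_p)$ is \emph{tame} if there is an integer
$L\ge1$ such that
\begin{equation}\label{eq tame}
\text{every jump from a point $p$ of depth at least $L$ to a point $q$ has }
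\|p-q\|\le L.
\end{equation}
Otherwise it is \emph{wild}.

\subsection{The wild case}

A jump between $(a,b)$ and $(a',b')$ is \emph{$K$-wide} if $a'-a$, $b$ and $b'$
are all at least~$K$. It is \emph{$K$-tall} if it becomes $K$-wide when the two
coordinates of $\N^2$ are exchanged.

\begin{lemma}\label{wide}
If the model is wild, then, possibly after exchanging the coordinates,
\begin{equation}\label{eq wide}
\text{for every finite $S\subseteq V(G)$ and every $K\ge1$, some $K$-wide jump
avoids $S$.}
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find, for all $S$ and~$K$, a $K$-wide or $K$-tall jump
avoiding~$S$. Indeed, if one kind failed for $(S_1,K_1)$ and the other for
$(S_2,K_2)$, then both would fail for $(S_1\cup S_2,K_1+K_2)$. We may assume
that $S\supseteq V[[0,K)^2]$.

We first find a jump that avoids~$S$, from a point $p$ of depth at least $2K$
to a point $q$ with $\|p-q\|\ge K$. Only finitely many components of
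$G-(U\cup S)$ are adjacent to~$S$. If one of them is adjacent to sets $V_p$
with $p$ arbitrarily deep, take a jump through this component between two such
points that are deep and far apart. Otherwise, for all sufficiently deep~$p$,
the set $V_p$ avoids $S$ and is adjacent neither to $S$ nor to any of these
components. Then all jumps from such points avoid~$S$, and wildness provides
the one we want.

If $q$ has depth at least~$K$, this jump is $K$-wide or $K$-tall. If not, then
exactly one coordinate of $q$ is less than~$K$, because the jump avoids~$S$. In
that coordinate $p$ and $q$ differ by more than~$K$, and in the other they are
both at least~$K$. Again the jump is $K$-wide or $K$-tall.
\end{proof}

\begin{lemma}\label{wild}
If \eqref{eq wide} holds, then every open $n$-web extends to an open
$(n+1)$-web.
\end{lemma}

\begin{proof}
Let $S$ be the union of the branch sets of the $n$-web. Choose $N$ so large
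that $V[[0,N)^2]$ contains $S\cap U$ and the feet of the exits, and put
$K:=N+n+1$. Let $J$ be a $K$-wide jump avoiding~$S$, between $(a,b)$ and
$(a',b')$ say, and put $t:=\max\{b,b'\}$.

We define disjoint paths $P_1,\dots,P_n$ in~$\N^2$. The path $P_i$ follows the
$i$th exit from its foot up to row~$N$. Between rows $N$ and~$K$, we shift
these paths into the columns $a'-n,\dots,a'-1$ by Lemma~\ref{shift}. They then
continue straight up to row~$t$. Put $B_{i,n+1}:=V[P_i]$ for $i\le n$, and
\[
B_{n+1,n+1}:=V\bigl[[a,a'-n)\times\{b\}\bigr]\cup V(J)\cup
V\bigl[\{a'\}\times[K,t]\bigr].
\]
These $n+1$ sets are finite, connected, and disjoint from $S$ and from each
other. Row $b$ leads from $B_{n+1,n+1}$ through all the others and back to
$B_{n+1,n+1}$, which gives the new cycle. The pillars with feet at
$(a'-n,t+1),\dots,(a',t+1)$ are the new exits.
\end{proof}

\subsection{The tame case}

We now want to move an $n$-web deep into the grid by an automorphism~$g$. Its
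exits will then lead to $g\omega$, so we need $g\omega$ to be hard to separate
from~$\omega$. The next lemma arranges this. For one-ended graphs it is
immediate from quasi-transitivity.

\begin{lemma}\label{return}
Let $R$ be a ray in~$\omega$, and let $m\in\N$. There is a vertex $u$ such
that, for infinitely many vertices $v$ of~$R$, some automorphism $g$ maps $u$
to $v$ and no set of at most $m$ vertices separates $g\omega$ from~$\omega$.
\end{lemma}

\begin{proof}
Let $k:=m\Delta(G)$, call bonds of size at most $k$ \emph{small}, and let $D$ be
given by Lemma~\ref{bonds}. If at most $m$ vertices separate two ends, then so
do their incident edges, and hence so does a small bond. Call a vertex $v$
\emph{close} to an end if that end lives in every side of a small bond that
contains $B(v,D)$.

We claim that every tail of $R$ has a vertex close to~$\omega$. Let $r$ be the
first vertex of the tail. Let $\cA$ be the set of those sides of small bonds
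that contain $r$ and in which $\omega$ does not live. If $\cA$ is empty, then
$r$ is close to~$\omega$. Otherwise fix $k+1$ disjoint rays in~$\omega$. No
$A\in\cA$ contains all their first vertices, since only $k$ of them can
leave~$A$. So we can choose $A\in\cA$ with $d(r,V(G)\setminus A)$ maximum. Our
tail leaves~$A$, so it has a vertex $v$ incident with the bond of~$A$. Suppose
that $v$ is not close to~$\omega$, as witnessed by a side $A'\supseteq B(v,D)$.
Then $A'$ contains all vertices incident with the bond of~$A$. The complement
of $A'$ is connected and $\omega$ lives in it, so it is disjoint from~$A$. Thus
$A'$ contains $A$ and all its neighbours, contrary to the choice of~$A$. This
proves the claim.

Hence infinitely many vertices $v$ of $R$ are close to $\omega$ and lie in a
common orbit. Write them as $v=h_vo$, with a fixed vertex $o$ and
automorphisms~$h_v$. For infinitely many of them, the ends $h_v^{-1}\omega$
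live in the same one of the finitely many components of $G-B(o,2D)$. Let $u$ be
one of these vertices, let $v$ be any of them, and put $g:=h_vh_u^{-1}$. Then
$gu=v$, the vertex $v$ is close to both $\omega$ and~$g\omega$, and these two
ends live in the same component of $G-B(v,2D)$.

Suppose that a small bond separates them. As $v$ is close to both, neither side
contains $B(v,D)$. So the bond has an edge in this ball, and therefore lies
entirely in $B(v,2D)$. But then each component of $G-B(v,2D)$ lies in one side,
a contradiction.
\end{proof}

\begin{lemma}\label{tame}
If the model is tame, then for every open $n$-web $\cB$ there is an
automorphism $g$ such that $g\cB$ extends to an open $(n+1)$-web.
\end{lemma}

\begin{proof}
Let $L$ satisfy \eqref{eq tame}, and let $S$ be the union of the branch sets
of~$\cB$. In the $i$th exit, choose a ray $R_i$ starting at a neighbour $x_i$
of~$B_{i,n}$, and put $X:=\{x_1,\dots,x_n\}$. Let $R$ be a ray in
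$V[\{(x,x),(x+1,x):x\in\N\}]$, so that the depth tends to infinity along~$R$.
Apply Lemma~\ref{return} to $R$ and $m:=|S|+n$ to obtain~$u$. Choose $\ell\ge n$
with $S\cup X\subseteq B(u,\ell)$, and put
\[
\rho:=\ell L,\qquad M:=\rho+nL.
\]
Now take $v$ and $g$ from Lemma~\ref{return} such that $v\in V_c$ for a point
$c$ of depth at least $M+L$.

Define the \emph{radius} of a vertex in $V_p$ to be $\|p-c\|$, and let $O$ be
the set of vertices of $U$ of radius greater than~$M$. All points within
distance $M$ of $c$ have depth at least~$L$, so \eqref{eq tame} gives the
following.
\begin{equation}\label{eq slow}
\parbox{0.85\textwidth}{Along any walk from~$v$, up to and including its first
vertex in~$O$, the radii of successive vertices in $U$ differ by at most~$L$.}
\end{equation}
In particular, the ball $B(v,\ell)$, which contains $gS\cup gX$, has no vertex
of radius greater than~$\rho$.

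For $j,k\in\{1,\dots,n\}$, let the \emph{annulus} $A_j$ consist of the vertices
of $U$ with radius in $(\rho+(j-1)L,\,\rho+jL]$, and let the \emph{spoke} $T_k$
be $V[c+(\{k\}\times(\rho,M])]$. All these sets are connected and lie in
\[
G':=G-(gS\cup O).
\]
The annuli are disjoint, and so are the spokes. Every spoke meets every
annulus, since $n\le\rho$. Choose $y_k\in T_k$ with a neighbour in
$V_{c+(k,M+1)}$, and put $Y:=\{y_1,\dots,y_n\}$.

We claim that $G'$ contains $n$ disjoint $gX$--$Y$ paths. By Menger's theorem,
it suffices to show that no set $Z$ of fewer than $n$ vertices separates $gX$
from $Y$ in~$G'$. Such a set misses some ray~$gR_i$, some annulus $A_j$ and some
spoke~$T_k$. Since $|gS\cup Z|\le m$, the component of $G-(gS\cup Z)$
containing $gR_i$ also contains a tail of~$R$. It therefore contains a
$gx_i$--$O$ path~$P$. Consider the walk that goes from $v$ to $gx_i$ inside
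$B(v,\ell)$ and then follows~$P$. By \eqref{eq slow} it meets~$A_j$, and it can
only do so on~$P$, before reaching~$O$. Hence $gx_i$ is joined to $y_k$ in
$G'-Z$, through $P$, $A_j$ and~$T_k$. This proves the claim.

Let $W_1,\dots,W_n$ be such paths, where $W_i$ runs from $gx_i$
to~$y_{\sigma(i)}$. The points $p$ with $\|p-c\|=M+1$ form a cycle in~$\N^2$.
Partition it into arcs $Q_0,\dots,Q_n$ with $c+(k,M+1)\in Q_k$, and put
\[
B_{i,n+1}:=V(W_i)\cup V[Q_{\sigma(i)}]\quad(i\le n),\qquad
B_{n+1,n+1}:=V[Q_0].
\]
These sets extend $g\cB$ to an $(n+1)$-web, whose exits are the pillars with
feet at $c+(k,M+2)$ for $k=0,\dots,n$.
\end{proof}

It remains to put the steps together. By Theorem~\ref{KM}, the following
statement implies Theorem~\ref{main intro}.

\begin{theorem}\label{main}
Every connected, locally finite, quasi-transitive graph $G$ with a thick end
contains a subdivision of~$\HH$.
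\end{theorem}

\begin{proof}
Fix a model of $\N^2$ as in Section~\ref{setup}. If it is wild, choose its
coordinates as in Lemma~\ref{wide}. The set $V_{(0,0)}$ forms an open
$1$-web~$\cB_1$. Repeated application of Lemma~\ref{wild} or Lemma~\ref{tame}
yields open $n$-webs $\cB_n$ and automorphisms $g_n$ such that $\cB_{n+1}$
extends $g_n\cB_n$. Put $h_1:=\mathrm{id}$ and $h_{n+1}:=h_ng_n^{-1}$. Then
$h_{n+1}\cB_{n+1}$ extends $h_n\cB_n$ for every~$n$, so the union of the
$h_n\cB_n$ is a model of a web in~$G$. By Lemma~\ref{web}, the cubic graph
$\HH$ is a minor of~$G$, and hence $G$ contains a subdivision of it.
\end{proof}

The rays of a subdivided half-grid lie in a thick end, so we also recover the
following consequence from~\cite{GH}.

\begin{corollary}
In a connected, locally finite, quasi-transitive graph, a subdivided half-grid
exists if and only if a subdivided $\HH$ does.\qed
\end{corollary}

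\end{document}
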